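\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vb}{\overline V}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Homogenization of the G-equation in random incompressible flows with arbitrary mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

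\begin{abstract}
We study the G-equation in a static random incompressible flow on $\R^d$, $d\ge2$. It is known to homogenize when the mean of the flow is smaller than the laminar flame speed. We prove that it homogenizes for every value of the mean if the flow has a finite range of dependence. The main step shows that a nonzero extreme velocity which can be sustained with polynomially small probability can be sustained almost surely. We also prove that for ergodic flows the small mean condition is sharp. As a consequence, homogenization can fail in space-time ergodic incompressible flows of mean zero.
\end{abstract}

\maketitle

\section{Introduction}

The G-equation describes a flame front which advances at unit normal speed while it is carried by a fluid. A basic question is whether, in a random flow, the front has a deterministic law of motion at large scales. The flow may be faster than the flame, so the Hamiltonian is not coercive and the usual theory of stochastic homogenization does not apply. For incompressible flows Cardaliaguet and Souganidis \cite{CS13} overcame this difficulty, provided that the \emph{mean} of the flow is slower than the flame. In that case the flame eventually reaches every point. When the mean is larger, whole regions upstream may never burn. To our knowledge, homogenization has remained open in this regime, even for flows with a finite range of dependence.

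Our first result removes the restriction on the mean for flows with a finite range of dependence, in every dimension $d\ge2$. Our second result shows that for general ergodic flows the restriction cannot be relaxed at all.

\subsection{The G-equation and its reachable sets}
Let $V:\R^d\to\R^d$ be a bounded Lipschitz vector field. For $\eps>0$ and a uniformly continuous $u_0$, let $u^\eps$ be the viscosity solution of
\begin{equation}\label{eq:G}
\partial_tu^\eps=|Du^\eps|+V(x/\eps)\cdot Du^\eps,\qquad u^\eps(0,\cdot)=u_0.
\end{equation}
A \emph{trajectory} of duration $t$ is a Lipschitz path $\gamma:[0,t]\to\R^d$ with $|\gamma'-V(\gamma)|\le1$ almost everywhere. The \emph{reachable set} $R_t(x)$ consists of the endpoints of the trajectories of duration $t$ starting at $x$. The control formula (see \cite{BCD97}) reads
\begin{equation}\label{eq:control}
u^\eps(t,x)=\max\{u_0(\eps y):y\in R_{t/\eps}(x/\eps)\}.
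\end{equation}
Homogenization is therefore a question about the asymptotic shape of $R_t(x)$.

Periodic incompressible flows were treated by Xin and Yu \cite{XY10} and by Cardaliaguet, Nolen and Souganidis \cite{CNS11}. For random flows, Nolen and Novikov \cite{NN11} considered the plane, under conditions on the stream function. In \cite{CS13} homogenization was proved in every dimension for stationary ergodic incompressible flows whose mean $\Vb$ satisfies
\begin{equation}\label{eq:small}
|\Vb|<1.
\end{equation}
For flows of small mean with a finite range of dependence, Cooperman \cite{Co23a,Co23b} obtained rates of convergence and allowed a small divergence. For time-dependent flows of small mean, Burago, Ivanov and Novikov \cite{BIN20} and Feldman \cite{Fe19} proved that coercivity is recovered after a waiting time. Homogenization for such flows was obtained in \cite{BIN20} and by Zhang and Zlato\v s \cite{ZZ23}, assuming that correlations decay in time. We refer to \cite{XYR24} for a survey.

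In the static case, the proofs apply the subadditive ergodic theorem to the time needed to travel between two points. Without \eqref{eq:small} this time can be infinite. Eddies may or may not link up into long channels leading upstream or sideways, and they may do so in a critical way. One can restore \eqref{eq:small} by moving with the mean flow. But the flow seen in that frame depends on time, and its correlations do not decay in time, so the results of \cite{BIN20,ZZ23} do not apply.

\subsection{Main results}
Throughout, $d\ge2$, and $B(x,r)$ is the closed Euclidean ball. We consider random vector fields satisfying the following conditions.
\begin{itemize}
\item[(V1)] There is an integer $M$ such that, almost surely, $|V|\le M-1$, $V$ is $M$-Lipschitz and $\dv V=0$.
\item[(V2)] The law of $V$ is invariant under translations by $\Z^d$.
\item[(V3)] The restrictions of $V$ to any two Borel sets at distance greater than $1$ are independent.
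\end{itemize}
Any finite range of dependence can be reduced to (V3) by scaling. By (V1), trajectories have speed at most $M$. We put $\Vb=\E\int_{[0,1]^d}V$ and make no assumption on it.

\begin{theorem}\label{thm:main}
Assume {\rm(V1)--(V3)}. There is a deterministic compact convex set $\W\supset B(\Vb,1)$ such that, almost surely, for every $r>0$,
\begin{equation}\label{eq:shape}
\lim_{t\to\infty}\ \sup_{|x|\le rt}\ d_H\Big(\frac{R_t(x)-x}{t},\W\Big)=0,
\end{equation}
where $d_H$ is the Hausdorff distance. Consequently, almost surely, for every uniformly continuous $u_0$, the solutions $u^\eps$ converge locally uniformly on $[0,\infty)\times\R^d$ to the viscosity solution of
$$
\partial_t\overline u=\overline H(D\overline u),\qquad \overline u(0,\cdot)=u_0,\qquad\text{where }\ \overline H(p)=\max_{v\in\W}v\cdot p\ \ge\ |p|+\Vb\cdot p.
$$
\end{theorem}

The origin may lie inside $\W$, on its boundary or outside it, and the theorem covers all three cases. The next result shows that (V3) cannot be replaced by ergodicity for any mean which violates \eqref{eq:small}.

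\begin{theorem}\label{thm:counter}
Let $b\in\R^d$ with $|b|\ge1$. There is a smooth random field $V$ of mean $b$, which satisfies {\rm(V1)} and is stationary and ergodic under translations by $\R^d$, with the following property. For some linear $u_0$ and some deterministic sequence $\eps_j\to0$, almost surely,
$$
\limsup_{j\to\infty}u^{\eps_{2j+1}}(1,0)\le0\qquad\text{and}\qquad\liminf_{j\to\infty}u^{\eps_{2j}}(1,0)\ge1.
$$
\end{theorem}

A change of frame turns this into a statement about time-dependent flows.

\begin{corollary}\label{cor:time}
There is a smooth, bounded, incompressible, space-time stationary and ergodic flow $W(t,x)$ of mean zero for which the solutions of
$\partial_tu^\eps=|Du^\eps|+W(t/\eps,x/\eps)\cdot Du^\eps$,
with a fixed linear initial datum, do not converge, even in probability.
\end{corollary}

In Section \ref{sec:control} we show that small errors can be corrected while drifting with the mean flow. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}. In Section \ref{sec:sharp} we prove Theorem \ref{thm:counter} and Corollary \ref{cor:time}, and compare our results with the previous ones.

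\section{Controllability around the mean flow}\label{sec:control}

An incompressible flow has no net flux through the boundary of a bounded set, so it cannot stop a burning region from gaining volume. Waiting time estimates based on this fact go back to \cite{CNS11,CS13}, and those in \cite{BIN20,Fe19} are close to the one we need. We give a short proof using an exponential weight. For a matrix field $S$ we write $(\dv S)_i=\sum_j\partial_jS_{ij}$, and we fix
$$
c_0=\frac1{32d}.
$$

\begin{lemma}\label{lem:det}
There is $C_0=C_0(d,M)$ with the following property. Let $V$ be a field as in {\rm(V1)}, and let $|b|\le M$, $a\ge2$, $t\ge C_0a\log a$ and $x\in\R^d$. Suppose that
$$
V=b+\dv S+e,
$$
where $S$ is a Lipschitz field of skew-symmetric matrices of operator norm at most $a$, and $|e|\le1/4$ on $B(x,3Mt)$. Then $B(x+tb,c_0t)\subset R_t(x)$.
\end{lemma}

\begin{proof}
Let $\ell=4\sqrt d\,a$ and consider the probability density $\varphi(z)=(2\ell)^{-d}\exp(-\sum_i|z_i|/\ell)$. It satisfies $|D\varphi|=\varphi/(4a)$ almost everywhere. For its one-dimensional marginal $\varphi_1$, Fubini's theorem gives $\int|f-f(0)|\varphi_1\le\ell\int|f'|\varphi_1$. Averaging over one coordinate at a time, we get $\int|f-\int f\varphi|\,\varphi\le2\ell\sqrt d\int|Df|\varphi$. Hence, if a Lipschitz function $f\ge0$ vanishes on a set of $\varphi$-measure at least $1/2$, then
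\begin{equation}\label{eq:poincare}
\int f\varphi\le16da\int|Df|\varphi.
\end{equation}

Fix $y\in B(x+tb,c_0t)$ and put $p=x+tb/2$. We claim that the set $\{z:y\in R_{t/2}(z)\}$ has measure greater than $1/2$ for the density $\varphi(\cdot-p)$.

Let $\sigma$ be the integral curve of $V$ with $\sigma(1)=y$, and put $y'=\sigma(0)$ and $r_0=1/(M+1)$. For $z\in B(y',r_0)$, the path $s\mapsto\sigma(s)+(1-s)(z-y')$ is a trajectory of duration $1$ from $z$ to $y$. Define
$$
f_0(z)=(1-|z-y'|/r_0)_+,\qquad f(s,z)=\max_{R_s(z)}f_0,\qquad 0\le s\le s_1:=t/2-1.
$$
The function $f$ is Lipschitz, takes values in $[0,1]$, vanishes for $z\notin B(x,3Mt)$, and satisfies $\partial_sf=|Df|+V\cdot Df$ almost everywhere. Moreover $f(s_1,z)>0$ implies $y\in R_{t/2}(z)$.

Let $\varphi_s(z)=\varphi(z-p-(s_1-s)b)$ and $F(s)=\int f(s,\cdot)\varphi_s$. Since $S$ is skew-symmetric,
$$
\int(\dv S\cdot Df)\,\varphi_s=-\int Df\cdot S\,D\varphi_s.
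$$
This follows by integration by parts for smooth $f$, and by mollification for Lipschitz $f$. Therefore, for almost every $s$,
\begin{equation}\label{eq:growth}
F'(s)=\int\big(|Df|+(V-b)\cdot Df\big)\varphi_s\ge\frac12\int|Df|\varphi_s.
\end{equation}
The same computation applies to $\min(nf,1)$, which is the value function for the datum $\min(nf_0,1)$. Letting $n\to\infty$, we see that the $\varphi_s$-measure of $\{f(s,\cdot)>0\}$ is nondecreasing in $s$.

If the claim were false, this measure would be at most $1/2$ on all of $[0,s_1]$. Then \eqref{eq:poincare} and \eqref{eq:growth} would give $F'\ge F/(32da)$. The center of $\varphi_0$ is within $c_0t+2M$ of $y'$, so $F(0)\ge ca^{-d}e^{-c_0t/(4a)}$ with $c=c(d,M)>0$. After decreasing $c$, we would obtain
$$
1\ge F(s_1)\ge ca^{-d}\exp\Big(\frac t{64da}-\frac t{128da}\Big),
$$
which is false if $C_0$ is large. This proves the claim.

Now apply the same argument to $-V$, with $-b$ in place of $b$ and $x$ in place of $y$. The initial weight is then centered at $x+b$. We find that $R_{t/2}(x)$ also has measure greater than $1/2$ for $\varphi(\cdot-p)$. The two sets intersect, so $y\in R_t(x)$.
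\end{proof}

From here to the end of Section \ref{sec:proof} we assume (V1)--(V3). Define the event
$$
\G_t=\big\{B(x+t\Vb,c_0t)\subset R_t(x)\ \text{ for all }|x|\le t^2\big\}.
$$

\begin{proposition}\label{prop:glue}
There are $C,c>0$ such that $\P(\G_t^c)\le Ce^{-ct}$. Moreover, almost surely $\G_t$ holds for all sufficiently large real $t$.
\end{proposition}

\begin{proof}
Let $n\in\N$ and $L=\sqrt n$. Let $\rho_L(h)=L^{-d}\rho(h/L)$, where $\rho$ is a smooth probability density supported in $B(0,1)$. Put
$$
S_{ij}(z)=\int\!\!\int_0^1\big(h_jV_i(z-sh)-h_iV_j(z-sh)\big)\,ds\,\rho_L(h)\,dh.
$$
Then $S$ is skew-symmetric, Lipschitz and of norm at most $a=2ML$. Since $\dv V=0$, we have $\dv S=V-V*\rho_L$. Thus $V=\Vb+\dv S+e$ with $e=V*\rho_L-\Vb$.

The function $\E V$ is periodic, so $\E e(z)=O(1/L)$ uniformly in $z$. Also, $V*\rho_L(z)$ is a sum of $O(L^d)$ terms of size $O(L^{-d})$, one for each unit cube. By (V3) these split into a bounded number of independent families. Hoeffding's inequality gives $\P(|e(z)|>1/8)\le Ce^{-cL^d}\le Ce^{-cn}$. Since $|De|\le C/L$, a union bound over lattice points shows that $|e|\le1/4$ on $B(0,n^3)$, outside an event of probability $Ce^{-cn}$, with new constants. When this bound holds and $n$ is large, Lemma \ref{lem:det} gives $\G_t$ for every $t\in[n,n+1]$. The Borel--Cantelli lemma completes the proof.
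\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We define $\W$ as the set of velocities which can be sustained almost surely, from every starting point. The lower bound in \eqref{eq:shape} is then immediate, and the task is to exclude all other velocities. Section \ref{sec:amp} shows that a velocity belongs to $\W$ as soon as it can be sustained with probability close to one on some large scales. Section \ref{sec:extreme} uses this to confine all velocities to the convex hull of $\W$ and the origin. Section \ref{sec:slow} excludes trajectories which are too slow.

\subsection{Attainable velocities}

\begin{definition}
A vector $v$ is \emph{attainable} if, almost surely, for every $r>0$,
\begin{equation}\label{eq:att}
\sup_{|x|\le rt}\ \sup_{0\le\tau\le t}\ \dist(x+\tau v,R_\tau(x))=o(t)\qquad\text{as }t\to\infty.
\end{equation}
We denote by $\W$ the set of attainable vectors.
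\end{definition}

It is enough to check \eqref{eq:att} for $\tau=t$. Indeed, the times $\tau\le\delta t$ contribute $O(\delta t)$, and the other times are covered by replacing $r$ with $r/\delta$.

\begin{lemma}\label{lem:W}
The set $\W$ is compact and convex, and $B(\Vb,1)\subset\W\subset B(0,M)$. Almost surely, \eqref{eq:att} holds uniformly in $v\in\W$. If $v$ is an interior point of $\W$, then almost surely, for every $r$ and all large $t$,
\begin{equation}\label{eq:exact}
x+tv\in R_t(x)\qquad\text{for all }|x|\le rt.
\end{equation}
\end{lemma}

\begin{proof}
Clearly $\W$ is closed and contained in $B(0,M)$. Convexity follows by concatenating trajectories, and uniformity in $v$ by using finite nets.

Let $|h|<1$. The field $(V+h)/(1-|h|)$ satisfies (V1)--(V3) with another $M$. If $\gamma$ is one of its trajectories, then $s\mapsto\gamma((1-|h|)s)$ is a trajectory of $V$. Proposition \ref{prop:glue}, applied to this field, shows that $\Vb+h\in\W$.

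Finally, write an interior point as $v=(1-\delta)v'+\delta\Vb$ with $v'\in\W$ and $0<\delta<1$. Follow the velocity $v'$ for time $(1-\delta)t$, and use $\G_{\delta t}$ to correct the error of size $o(t)$.
\end{proof}

\subsection{Amplification by parallel routes}\label{sec:amp}
For $m\in\N$, $v\in\R^d$ and $\eps>0$, let
$$
E_m(v,\eps)=\{\text{some trajectory of duration $m$ goes from $B(0,\eps m)$ to $B(mv,\eps m)$}\}.
$$
This event depends only on $V$ in $B(0,(M+\eps)m)$.

\begin{proposition}\label{prop:amp}
If $\limsup_{m\to\infty}\P(E_m(v,\eps))=1$ for every $\eps>0$, then $v\in\W$.
\end{proposition}

A single chain of such events eventually breaks. We therefore offer the trajectory two distant chains, whose failure probabilities multiply. This is a familiar device in first passage percolation \cite{CD81}. It is used in \cite{RR21} to pass from an estimate in a fixed box to estimates in growing boxes. Here we repeat it on a sequence of scales.

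\begin{proof}
Note that $|v|\le M$. For $T>0$ and $y\in\Z^d$, put $q(T,y)=\P(y\notin R_T(0))$. For $w\in\R^d$, let $[w]$ denote a nearest lattice point.

\medskip\noindent\emph{Step 1: exact endpoints.} Fix $\eps>0$, and put $s=2\eps m/c_0$, $z=[s\Vb]$ and $y=[z+mv+s\Vb]$. Let $m$ be large. On $\G_s$, one can travel in time $s$ from $0$ to any point of $B(z,\eps m)$, and from any point of $B(z+mv,\eps m)$ to $y$. Hence
$$
q(m+2s,y)\le\P(E_m(v,\eps)^c)+\P(\G_s^c),\qquad\Big|\frac y{m+2s}-v\Big|\le C\eps.
$$
Renaming $\eps$, we conclude that for each $\eps>0$ there are pairs $(T_0,y_0)$ with $|y_0/T_0-v|\le\eps$, with $T_0$ arbitrarily large and $q(T_0,y_0)$ arbitrarily small.

\medskip\noindent\emph{Step 2: iteration.} Let $p=3d+4$, let $L\ge8$ be an integer, and put $L_j=2^jL$. Given $(T_j,y_j)$, choose a unit vector $\xi$ orthogonal to $y_j$, and set
$$
s=(M+3)T_j/c_0,\qquad z_\pm=[s\Vb\pm(M+2)T_j\xi],
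$$
$$
T_{j+1}=L_jT_j+2s,\qquad y_{j+1}=[L_jy_j+2s\Vb].
$$
Say that the route $\pm$ is open if
$$
z_\pm+(i+1)y_j\in R_{T_j}(z_\pm+iy_j)\qquad\text{for all }0\le i<L_j.
$$
This depends only on $V$ within distance $MT_j$ of the line $z_\pm+\R y_j$. For $T_0$ large, the two routes are therefore independent. On $\G_s$, both points $z_\pm$ can be reached from $0$ in time $s$. On the translate of $\G_s$ by $z_\pm+L_jy_j$, the point $y_{j+1}$ can be reached in time $s$ from the end of the route $\pm$. Writing $q_j=q(T_j,y_j)$, we get
$$
q_{j+1}\le(L_jq_j)^2+Ce^{-cT_j}.
$$
Given $L$, choose $T_0$ large and $q_0\le L^{-p}$. Since $T_j\ge2^jT_0$ and $L_j^{2-2p}\le\frac12(2L_j)^{-p}$, induction gives $q_j\le L_j^{-p}$ for all $j$. In particular $|y_j|\le MT_j$, and so $|y_{j+1}/T_{j+1}-y_j/T_j|\le C/L_j$, with $C$ depending only on $d$ and $M$. If $L$ was chosen large enough, then $|y_j/T_j-v|\le2\eps$ for all $j$.

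\medskip\noindent\emph{Step 3: all times and starting points.} Let $\Lambda_j=\lceil T_j\rceil\Z^d\cap B(0,L_j^3T_j)$. With probability at least $1-CL_j^{3d+3-p}$,
\begin{equation}\label{eq:chains}
z+(i+1)y_j\in R_{T_j}(z+iy_j)\qquad\text{for all }z\in\Lambda_j,\ 0\le i<L_j^3.
\end{equation}
Thus almost surely \eqref{eq:chains} holds for all large $j$.

Let $T_{j+1}\le t<T_{j+2}$, so that $L_jT_j\le t\le CL_j^2T_j$, and let $|x|\le rt$. Put $s'=\sqrt d\,\lceil T_j\rceil/c_0$. Since $T_j$ grows faster than any power of $L_j$, for large $j$ the event $\G_{s'}$ takes $x$ to a point of $\Lambda_j$ in time $s'$. From there, make as many of the steps \eqref{eq:chains} as fit before time $t$, and then continue arbitrarily. The endpoint is within $2\eps t+O(T_j)=2\eps t+o(t)$ of $x+tv$. As $\eps$ was arbitrary, $v\in\W$.
\end{proof}

\subsection{Extreme velocities are attainable}\label{sec:extreme}
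Call a sequence indexed by $m$ \emph{negligible} if it is $O(m^{-p})$ for every $p$. Define
$$
\D=\{v:\text{ for every }\eps>0,\ \P(E_m(v,\eps))\text{ is not negligible}\}.
$$
If $|w-v|\le\eps/2$, then $E_m(w,\eps/2)\subset E_m(v,\eps)$. Hence $\D$ is closed. It contains $\W$ and is contained in $B(0,M)$.

\begin{lemma}\label{lem:D}
Let $\eps>0$. Outside an event of negligible probability, every trajectory $\gamma$ of duration $m$ starting in $B(0,m^3)$ satisfies $\dist\big((\gamma(m)-\gamma(0))/m,\D\big)<\eps$.
\end{lemma}

\begin{proof}
Cover the compact set $\{w\in B(0,M):\dist(w,\D)\ge\eps\}$ by finitely many balls $B(w,\eps_w/2)$ such that $\P(E_m(w,\eps_w))$ is negligible. For large $m$, a trajectory which starts in $[0,1]^d$ and has mean velocity in such a ball realizes $E_m(w,\eps_w)$. Now sum over $O(m^{3d})$ unit cubes.
\end{proof}

The next proposition is the heart of the proof. A trajectory whose mean velocity is extreme must be nearly straight on intermediate scales. A straight trajectory passes through many independent regions, and if each of these had a fixed chance of stopping it, it would be far less likely than any power. A related use of thin tubes, to prove that random curves are not rectifiable, appears in \cite{AB99}.

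\begin{proposition}\label{prop:extreme}
Every nonzero extreme point of $\conv\D$ belongs to $\W$. Consequently,
$$
\D\subset\conv(\W\cup\{0\}).
$$
\end{proposition}

\begin{proof}
The second statement follows from the first, because a compact convex set is the convex hull of its extreme points. Let $v\ne0$ be an extreme point. Then $v\in\D$. Suppose that $v\notin\W$. By Proposition \ref{prop:amp}, there are $\eta,\delta\in(0,1)$ such that
\begin{equation}\label{eq:fail}
\P(E_m(v,\eta))\le1-\delta\qquad\text{for all large }m.
\end{equation}
We will deduce that $v\notin\D$.

\medskip\noindent\emph{Step 1: long straight pieces are rare.} Let $K$ be a large integer. Say that a trajectory $\gamma$ is \emph{straight} on $[im,(i+1)m]$ if
$$
|\gamma((i+1)m)-\gamma(im)-mv|\le\frac{\eta m}{4K}.
$$
For $z\in\Z^d$, let $Q_z=Km(z+[0,1)^d)$. Call $Q_z$ \emph{rich} if some trajectory starting in it is straight on each of the first $K$ of these intervals.

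Cover $Q_z$ by $(CK/\eta)^d$ balls of radius $\eta m/4$. If such a trajectory starts in the ball centered at $x$, then $|\gamma(im)-x-imv|\le\eta m/2$ for $0\le i\le K$. For large $m$, the translate of $E_m(v,\eta)$ by $[x+imv]$ then occurs for each $0\le i<K$. When $i$ runs over the multiples of $J=\lceil(2M+3)/|v|\rceil$, these translates are independent. By \eqref{eq:fail}, for all large $m$,
$$
\P(Q_z\text{ is rich})\le\pi_K:=(CK/\eta)^d(1-\delta)^{K/J}.
$$
Put $\kappa=|v|/(6M\sqrt d)$. Since $\pi_K\to0$, we can fix $K$ such that
\begin{equation}\label{eq:K}
2(2M+1)^d\,\pi_K^{\,\kappa/(2M+3)^d}\le\tfrac12.
\end{equation}
Richness of $Q_z$ depends only on $V$ within distance $MKm$ of $Q_z$. So cubes whose indices are distinct and congruent modulo $2M+3$ are rich independently. Any $N$ given distinct cubes are thus all rich with probability at most $\pi_K^{N/(2M+3)^d}$.

\medskip\noindent\emph{Step 2: extremality forces straightness.} There is $\eps\in(0,\min(1,|v|/8))$ with the following property. If finitely many vectors lie within $\eps$ of $\D$, and their average lies within $4\eps$ of $v$, then the proportion of them at distance more than $\eta/(4K)$ from $v$ is at most $\kappa/K$.

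Indeed, otherwise a weak limit of empirical measures, as $\eps\to0$, would be a probability measure on $\D$ with barycenter $v$, different from the point mass at $v$. This is impossible for an extreme point.

\medskip\noindent\emph{Step 3: counting.} Let $n$ be large, $m=\lfloor\sqrt n\rfloor$ and $N=\lfloor n/(Km)\rfloor$. Suppose that $\gamma$ realizes $E_n(v,\eps)$ and that the conclusion of Lemma \ref{lem:D} holds on scale $m$. The mean velocities of $\gamma$ on its first $KN$ intervals of length $m$ lie within $\eps$ of $\D$, and their average lies within $4\eps$ of $v$. By Step 2, $\gamma$ is straight on all but $\kappa N$ of these intervals.

For $0\le k\le N$, let $Q_{z_k}$ be the cube containing $\gamma(kKm)$. Then
$$
|z_0|_\infty\le2N+1,\qquad|z_{k+1}-z_k|_\infty\le M,\qquad|z_N-z_0|_\infty\ge\frac{N|v|}{2\sqrt d}-1.
$$
So there are at least $2\kappa N$ distinct cubes among $Q_{z_0},\dots,Q_{z_{N-1}}$, and at least $\kappa N$ of them are rich. There are at most $(CN)^d(2M+1)^{dN}$ possible sequences $(z_k)$, and $2^N$ ways of choosing a subset of the indices. By Step 1 and \eqref{eq:K}, the probability that some such sequence contains $\kappa N$ distinct rich cubes is at most $(CN)^d2^{-N}$.

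Both $m$ and $N$ are of order $\sqrt n$. Hence $\P(E_n(v,\eps))$ is negligible, which contradicts $v\in\D$.
\end{proof}

\subsection{Slow trajectories}\label{sec:slow}
If $0\notin\W$, we must still exclude the velocities lying between $0$ and $\W$. These may well belong to $\D$, since the time for which a trajectory can linger in a small region may have a heavy tail. We use instead the fact that delays add up along a fixed line. The covering argument below is of the kind used in \cite{KW82}.

\begin{proposition}\label{prop:slow}
Let $v$ be an interior point of $\W$, and let $h\in\N$ satisfy $hv\in\Z^d$. Let $s>1$ be such that $v/s\notin\W$. Then almost surely, for all large $n\in\N$, every trajectory from $0$ to $nhv$ has duration less than $snh$.
\end{proposition}

\begin{proof}
Write $P_i=ihv$. We have $v\ne0$, so translation by $P_1$ is mixing by (V3). Choose $1<s_1<s_2<s$ with $v/s_1\notin\W$, and suppose that the conclusion fails with positive probability.

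By ergodicity, it then almost surely fails for the field translated by $P_i$, for infinitely many $i>0$. By \eqref{eq:exact}, $P_i\in R_{ih}(0)$ for all large $i$. Concatenating, we find that almost surely there are infinitely many $n$ for which some trajectory from $0$ to $P_n$ has duration at least $s_2nh$.

Fix $\delta>0$ with $(1-4\delta)s_2>s_1$. Given integers $g$ and $N$, call $i\in\Z$ \emph{good} if both of the following hold:
\begin{itemize}
\item[(a)] $P_i\in R_{(i-j)h}(P_j)$ for every integer $j\le i-g$;
\item[(b)] for some $n\in[g/\delta,N]$, there is a trajectory from $P_i$ to $P_{i+n}$ with duration in $[s_2nh,N]$.
\end{itemize}
By \eqref{eq:exact} we can choose $g$, and then $N$, so that $0$ is good with probability at least $1-2\delta$. By Birkhoff's theorem, the good positive integers almost surely have a density, which is at least $1-2\delta$. In particular, the distance from $j$ to the next good integer is $o(j)$.

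We build an infinite trajectory from $P_0=0$ in stages. From the current point $P_j$, use (a) to go to $P_i$, where $i$ is the first good integer with $i\ge j+g$. Then follow the trajectory given by (b). Let $P_{j_k}$ be the position and $\tau_k$ the time after $k$ stages. Then
$$
j_{k+1}-j_k=o(j_k),\qquad\tau_{k+1}-\tau_k=o(j_k).
$$
The moves of type (a) in the first $k$ stages advance the index by at most $kg$ plus the number of integers in $[0,j_k]$ which are not good. Since $kg\le\delta j_k$, this is at most $4\delta j_k$ for large $k$. Therefore $\tau_k\ge s_1hj_k$ for all large $k$.

Given a large $t$, let $k$ be the last index with $\tau_k-hj_k\le t(1-1/s_1)$. Since $\tau_k-hj_k\ge(s_1-1)hj_k$, we have $hj_k\le t/s_1$. It follows that
$$
\tau_k\le t\qquad\text{and}\qquad\tau_k-hj_k=t(1-1/s_1)-o(t).
$$
From $P_{j_k}$, follow the attainable velocity $v$ for the remaining time $t-\tau_k$. We arrive within $o(t)$ of
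$$
(hj_k+t-\tau_k)v=tv/s_1+o(t).
$$
Thus $\P(E_m(v/s_1,\eps))\to1$ for every $\eps>0$. Proposition \ref{prop:amp} gives $v/s_1\in\W$, a contradiction.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:W}, every point of $\W$ is within $o(1)$ of $(R_t(x)-x)/t$, uniformly in $|x|\le rt$. We prove the opposite inclusion.

For each pair $(v,s)$ as in Proposition \ref{prop:slow}, with $s$ rational, fix $h$. Then fix $n_0$ such that, with positive probability, the conclusion of that proposition holds for all $n\ge n_0$. Call $z\in\Z^d$ \emph{$(v,s)$-regular} if this event occurs for the field translated by $z$. By the ergodic theorem for $\Z^d$, almost surely, for all $r,\delta>0$ and all large $t$, every ball of radius $\delta t$ centered in $B(0,rt)$ contains a $(v,s)$-regular point.

We work on the almost sure event where this holds for all of the countably many pairs $(v,s)$, where $\G_t$ holds for all large $t$, and where the conclusion of Lemma \ref{lem:D} holds for each rational $\eps$ and all large $m$.

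Suppose that along some sequence $t\to\infty$ there are points $|x|\le rt$ and $y\in R_t(x)$ with $(y-x)/t\to w\notin\W$. Then $w\in\D$. By Proposition \ref{prop:extreme}, $w=\rho a$ with $a\in\W$ and $0\le\rho<1$. Choose $\eps>0$ so small that
$$
\frac{w+2\eps\Vb}{1+2\eps}\notin\W,
$$
and put
$$
\lambda=\rho+2\eps,\qquad v_*=\frac{w+2\eps\Vb}\lambda,\qquad s_*=\frac{1+2\eps}\lambda>1.
$$
The point $v_*$ is a convex combination of $a$ and the interior point $\Vb$, with positive weight on $\Vb$. So it is interior to $\W$, while $v_*/s_*\notin\W$. Choose a rational interior point $v$ of $\W$ and a rational $s\in(1,s_*)$ such that $\lambda|v-v_*|\le c_0\eps/4$ and $v/s\notin\W$.

For large $t$, pick a $(v,s)$-regular point $z$ within $c_0\eps t/4$ of $x-\eps t\Vb$, and let $n=\lfloor\lambda t/h\rfloor$. Then
$$
|z+nhv-y-\eps t\Vb|\le c_0\eps t/2+o(t).
$$
By $\G_{\eps t}$, we have $x\in R_{\eps t}(z)$ and $z+nhv\in R_{\eps t}(y)$. We obtain a trajectory from $z$ to $z+nhv$ of duration $(1+2\eps)t=s_*\lambda t\ge snh$. For large $t$ this contradicts the regularity of $z$, and \eqref{eq:shape} follows.

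By \eqref{eq:control} and \eqref{eq:shape}, $u^\eps(t,x)$ converges to
$$
\overline u(t,x)=\max_{v\in\W}u_0(x+tv),
$$
uniformly on compact subsets of $(0,\infty)\times\R^d$. The speed bound $M$ and the uniform continuity of $u_0$ extend the convergence up to $t=0$. Since $\W$ is compact and convex, $\overline u$ is the viscosity solution of the equation with Hamiltonian $\overline H$. The lower bound on $\overline H$ follows from $B(\Vb,1)\subset\W$.
\end{proof}

\section{The small mean condition: sharpness and comparison with previous results}\label{sec:sharp}

When $|b|\ge1$, there is a unit vector $\nu$ with $b\cdot\nu=-1$. A thin strip orthogonal to $\nu$, in which the flow equals $b$, cannot be crossed in the direction $\nu$. On the other hand, a thin jet with velocity $-b$ carries a trajectory in the direction $\nu$ at unit rate. We let strips and jets alternate on increasing scales, each scale overriding the smaller ones. A hierarchy of this kind was used by Ziliotto \cite{Zi17} for a nonconvex coercive Hamiltonian.

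\begin{proof}[Proof of Theorem \ref{thm:counter}]
It is enough to treat $d=2$. In higher dimensions, use a plane containing $b$, and extend the field so that it is parallel to this plane and constant in the other variables.

Fix $\nu$ as above and a unit vector $n$ orthogonal to $b$. These two vectors are linearly independent. Put $\nu_j=\nu$ for odd $j$ and $\nu_j=n$ for even $j$. Choose numbers $L_1\ge100$ and $L_{j+1}\ge L_j^3$ whose reciprocals are linearly independent over $\mathbb Q$. Let $U_j$ be independent and uniform on $\R/L_j\Z$, and let $h_j(x)\in[-L_j/2,L_j/2)$ be the representative of $\nu_j\cdot x-U_j$.

Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-2,2]$ and supported in $[-4,4]$, and put $\chi_j(x)=\chi(2^{-j}h_j(x))$. Write $(p_1,p_2)^\perp=(-p_2,p_1)$. Let $g$ be smooth and supported in $[-1,1]$, with $g'(0)\,n^\perp=-2b$. Define
$$
\psi(x)=\sum_{j\text{ even}}g(h_j(x))\prod_{k>j}(1-\chi_k(x)),\qquad V=b+(D\psi)^\perp.
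$$

The support of $\chi_k$ meets $B(0,r)$ with probability at most $(2r+2^{k+3})/L_k$. So almost surely only finitely many levels are present in any bounded set, and $\psi$ is smooth. For even $j$ we have $\chi_j=1$ near the support of $g\circ h_j$. Hence near each point at most one term of the sum is nonzero. Since $\sum_k2^{-k}<\infty$, the function $\psi$ and each of its derivatives are bounded by deterministic constants. Thus (V1) holds for some $M$.

The field is stationary, and its mean is $b$ because $\psi$ is bounded and stationary. A character $\exp(2\pi i\sum_jm_jU_j/L_j)$ is invariant under all translations only if $\sum_jm_j\nu_j/L_j=0$. This forces every $m_j$ to vanish, so the field is ergodic.

Let $t_j=L_j^2$. The probability that some level $k>j$ is present in $B(0,2Mt_j)$ is summable in $j$. Almost surely, therefore, this does not happen for any large $j$. We consider only such $j$. Trajectories from $0$ stay in $B(0,Mt_j)$ up to time $t_j$.

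If $j$ is odd, then $\psi=0$ and $V=b$ on the part of $\{|h_j|<2^{j+1}\}$ inside $B(0,2Mt_j)$. There, every trajectory satisfies $\nu\cdot\gamma'\le\nu\cdot b+1=0$. The center line of one of these strips is $\{\nu\cdot x=c\}$ with $0<c\le L_j$, and it cannot be crossed from below. Hence
$$
\max_{y\in R_{t_j}(0)}\nu\cdot y\le L_j=o(t_j).
$$

If $j$ is even, then $V=-b$ on the part of $\{h_j=0\}$ inside $B(0,2Mt_j)$. This set is a union of lines parallel to $b$, spaced $L_j$ apart. Apply Lemma \ref{lem:det} with $S_{21}=-S_{12}=\psi$ and $e=0$. It shows that one of the lines can be reached from $0$ in time $L_j/c_0$. Drifting along this line until time $t_j$, we get
$$
\max_{y\in R_{t_j}(0)}\nu\cdot y\ge t_j-(M+1)L_j/c_0=t_j-o(t_j).
$$
The theorem follows from \eqref{eq:control}, with $u_0(x)=\nu\cdot x$ and $\eps_j=1/t_j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:time}]
Take $V$ from Theorem \ref{thm:counter} and put $W(t,x)=V(x-tb)-b$. This flow is smooth, bounded, incompressible and of mean zero. It is stationary in space and time, and it is ergodic already under spatial translations. If $u^\eps$ solves \eqref{eq:G}, then $u^\eps(t,x-tb)$ solves the equation with flow $W(t/\eps,x/\eps)$ and the same initial datum. Its value at $(1,b)$ is $u^\eps(1,0)$, which does not converge in probability.
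\end{proof}

Together with \cite{CS13}, Theorem \ref{thm:counter} shows that all stationary ergodic incompressible flows of a given mean $b$ homogenize if and only if $|b|<1$. Theorem \ref{thm:main} shows that this threshold disappears under a finite range of dependence. The flow in Corollary \ref{cor:time} has a bounded stream function, so its averages over large cubes are uniformly small. Hence the decay of correlations in time assumed in \cite{BIN20,ZZ23} cannot be replaced by ergodicity.

Unlike the small mean results of \cite{Co23a,Co23b}, Theorem \ref{thm:main} gives no rate of convergence and does not allow a nonzero divergence. We leave both questions open for $|\Vb|\ge1$.

\end{document}
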